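# A coupling proof of the Sauer–Shelah–Perles lemma for sumsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvir and Moran proved that if $A\subseteq\mathbb F_2^n$ and $A+A$ has VC dimension at most $d$, then $|A|\le 2\binom{n}{\le\lfloor d/2\rfloor}$. We give a short proof directly from the definition of VC dimension. We delete coordinates at random from two copies of $A$, and the theorem follows from a telescoping product and a union bound on two events. The proof uses no polynomials, no linear algebra and no earlier theorem. It also gives an inequality for two different sets that contains the classical Sauer–Shelah–Perles lemma.

## 1. Introduction

Identify subsets of $[n]$ with vectors in $\mathbb F_2^n$, so that symmetric difference becomes addition, and put $A+B=\{a+b:a\in A,\ b\in B\}$. For a nonempty $F\subseteq\mathbb F_2^n$, the *VC dimension* $\operatorname{VC}(F)$ is the largest size of a set of coordinates on which the vectors of $F$ realize every pattern. Write $\binom n{\le k}$ for the number of words in $\{0,1\}^n$ with at most $k$ ones.

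The following is the main theorem of Dvir and Moran [3, Theorem 1.2].

**Theorem 1.** *Let $n,d\ge0$ be integers. If $A\subseteq\mathbb F_2^n$ is nonempty and $\operatorname{VC}(A+A)\le d$, then*
$$|A|\le 2\binom{n}{\le\lfloor d/2\rfloor}.$$

### Previous proofs

I know of two earlier proofs.

* **Dvir and Moran** [3] use two algebraic lemmas. The first says that every $\mathbb F_2$-valued function on a set of VC dimension at most $d$ agrees there with a polynomial of degree at most $d$. The second is the Croot–Lev–Pach lemma [2], which bounds the rank of the matrix $(P(x+y))_{x,y}$ in terms of $\deg P$. They apply these to the indicator function of $0$ on $A+A$.

* **Cambie, Girão and Kang** [1] show that down-compression does not increase $\operatorname{VC}(A+A)$. This reduces the problem to families closed under taking subsets, for which they invoke Katona's union theorem [5]. They obtain the best possible bound: for $d<n$, one has $|A|\le K(n,d)$, where
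$$K(n,2r)=\binom n{\le r},\qquad K(n,2r+1)=2\binom{n-1}{\le r}.$$

### What is new

The contribution of this note is the proof of Theorem 1 in Section 2, which is complete as it stands. It needs neither algebraic lemma of the first proof, and neither the reduction nor Katona's theorem from the second. It gives the Dvir–Moran bound for all $n$ and $d$, though not the sharper value $K(n,d)$.

The later sections are supplements. Section 3 records the inequality for two sets that the same proof gives. Section 4 shows that the other two theorems of [3], which concern interpolation degree, can be deduced from Theorem 1.

## 2. Proof of Theorem 1

For $F\subseteq\mathbb F_2^m$ with $m\ge1$, delete the last coordinate in the two usual ways:
$$F_0=\{x:(x,0)\in F\ \text{ or }\ (x,1)\in F\},\qquad F_1=\{x:(x,0)\in F\ \text{ and }\ (x,1)\in F\}.$$
Then $|F_0|+|F_1|=|F|$ and $|F_1|\le|F|/2$.

Start with $(F,G)=(A,A)$. Then, $n$ times in succession, replace $(F,G)$ by
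$$\begin{cases}(F_1,G_0)&\text{with probability }|F_1|/|F|,\\ (F_0,G_1)&\text{with probability }|G_1|/|G|,\\ (F_0,G_0)&\text{otherwise.}\end{cases}$$
This makes sense because the first two probabilities are each at most $1/2$, and an empty set is never chosen. Let $u,v\in\{0,1\}^n$ be the words formed by the successive subscripts given to $F$ and to $G$.

**(i) The words $u$ and $v$ have at most $d$ ones in total.** The third move does not increase $\operatorname{VC}(F+G)$, since $F_0+G_0$ is a coordinate projection of $F+G$. The first move lowers it by at least one, since
$$(F_1+G_0)\times\{0,1\}\subseteq F+G.$$
By symmetry, so does the second. The VC dimension starts at most $d$ and is never negative, so the first two moves occur at most $d$ times in total.

**(ii) Each possible value of $u$ has probability $1/|A|$, and likewise for $v$.** Whatever has happened before, $F$ is replaced by $F_\varepsilon$ with probability $|F_\varepsilon|/|F|$, for $\varepsilon=0,1$. A value of $u$ determines the successive sets $F$, and the product of these ratios telescopes. It equals $1/|A|$ because $F$ starts as $A$ and ends as the one-point set $\mathbb F_2^0$.

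By (i), one of $u,v$ has at most $\lfloor d/2\rfloor$ ones. By (ii), each of these two events has probability at most $\binom n{\le\lfloor d/2\rfloor}/|A|$. Hence
$$1\le\frac{2}{|A|}\binom n{\le\lfloor d/2\rfloor}.\qquad\blacksquare$$

### Sources of the ideas

The pair $F_0,F_1$ comes from the standard inductive proof of the Sauer–Shelah–Perles lemma [8, 10]. The inclusion in (i) is the same observation that underlies the compression lemma of [1].

The new step is to choose between $F_0$ and $F_1$ in proportion to their sizes, and to couple two such processes so that they never choose the subscript $1$ together. This is a fractional relative of the theorems of Berge and of Frankl and Kupavskii on matching disjoint members of down-closed families (see [4]). Coordinate-by-coordinate couplings also appear in Sawin's work on union-closed families [9].

## 3. Two different sets

The proof did not need the two starting sets to be equal.

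**Theorem 2.** *Let $A,B\subseteq\mathbb F_2^n$ be nonempty, and let $a,b$ be integers with $\operatorname{VC}(A+B)\le a+b+1$. Then*
$$\frac{1}{|A|}\binom n{\le a}+\frac1{|B|}\binom n{\le b}\ge1.$$

*Proof.* Start the process at $(A,B)$. As in (i), the two words have at most $a+b+1$ ones in total. So $u$ has at most $a$ ones or $v$ has at most $b$ ones. As in (ii), these events have probability at most $\binom n{\le a}/|A|$ and $\binom n{\le b}/|B|$, respectively. $\blacksquare$

Taking $B=\{0\}$ and $b=-1$ gives the Sauer–Shelah–Perles lemma: if $\operatorname{VC}(A)\le a$, then $|A|\le\binom n{\le a}$.

Taking $B=A$ and $(a,b)=(r,r-1)$ improves Theorem 1 for even $d=2r$ to
$$|A|\le\binom n{\le r}+\binom n{\le r-1}=\binom{n+1}{\le r}.$$
Thus, for either parity of $d$, the process gives $|A|\le K(n+1,d)$. For fixed $d$ this is within a factor $1+O(1/n)$ of the optimum.

## 4. Interpolation degree

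Let $p$ be a prime. Call a polynomial over $\mathbb F_p$ *reduced* if it has degree at most $p-1$ in each variable. For nonempty $X\subseteq\mathbb F_p^n$, let $\operatorname{intdeg}(X)$ be the least $k$ such that every function $X\to\mathbb F_p$ is represented by a reduced polynomial of total degree at most $k$. Write $p\cdot A$ for the $p$-fold sumset of $A$.

**Corollary 3.** *If $A\subseteq\{0,1\}^n\subseteq\mathbb F_p^n$ is nonempty and $\operatorname{intdeg}(p\cdot A)\le d$, then*
$$|A|\le2\binom n{\le\lfloor d/p\rfloor}.$$

For $p=2$ this is [3, Theorem 1.4], from which Dvir and Moran deduce Theorem 1. For general $p$ it implies [3, Theorem 3.1], whose bound is $p$ times the number of reduced monomials of degree at most $\lfloor d/p\rfloor$.

The numerical improvement for odd $p$ can also be obtained from the polynomial method, using a lemma of Petrov [7, Lemma 2]. The point here is that these algebraic statements follow from the combinatorial one. The translation uses lowest terms in a group algebra, a viewpoint found in Petrov [7] and Luo [6].

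*Proof.* Work in the ring $\mathbb F_p[t_1,\dots,t_n]/(t_1^p,\dots,t_n^p)$. For $z\in\mathbb F_p^n$, put $e_z=\prod_i(1+t_i)^{z_i}$. Since $(1+t_i)^p=1$, this is well defined and $e_ze_w=e_{z+w}$. Let $V_X$ be the span of $\{e_z:z\in X\}$.

Order monomials by total degree, breaking ties lexicographically. For $f\ne0$, let $\operatorname{low}(f)$ be the least monomial occurring in $f$. Then $\operatorname{low}(fg)=\operatorname{low}(f)\operatorname{low}(g)$ whenever the right side is nonzero.

*Step 1: lowest terms and interpolation.* The coefficient of $t^\alpha$ in $e_z$ is $P_\alpha(z)=\prod_i\binom{z_i}{\alpha_i}$, where $0\le\alpha_i\le p-1$. By triangularity, the polynomials $P_\alpha$ with $\sum_i\alpha_i\le k$ span the reduced polynomials of degree at most $k$.

Suppose that $\sum_{z\in X}c_ze_z$ has no monomial of degree at most $\operatorname{intdeg}(X)$. Then $\sum_z c_z\varphi(z)=0$ for every function $\varphi:X\to\mathbb F_p$, so every $c_z$ is zero. This shows that $\dim V_X=|X|$ and that
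$$\deg\operatorname{low}(h)\le\operatorname{intdeg}(X)\qquad\text{for all nonzero }h\in V_X.\tag{1}$$

*Step 2: a family of sets.* Since $A\subseteq\{0,1\}^n$, every element of $V_A$ is multilinear. Write $t^S=\prod_{i\in S}t_i$, and let
$$D=\{S\subseteq[n]:\ t^S=\operatorname{low}(f)\text{ for some nonzero }f\in V_A\}.$$
By Gaussian elimination, $|D|=\dim V_A=|A|$.

The family $D$ is closed under taking subsets. Indeed, the operator $L_i=(1+t_i)\,\partial/\partial t_i$ sends $e_z$ to $z_ie_z$, so it preserves $V_A$. If $\operatorname{low}(f)=t^S$ and $i\in S$, then $\operatorname{low}(L_if)=t^{S\setminus\{i\}}$.

*Step 3: applying Theorem 1.* Put $r=\lfloor d/p\rfloor$, and suppose that $|A|>2\binom n{\le r}$. View $D$ as a subset of $\mathbb F_2^n$. Theorem 1 gives $\operatorname{VC}(D+D)\ge2r+2$, so some $S,T\in D$ satisfy $|S\triangle T|\ge2r+2$. Replacing them by $S\setminus T$ and $T\setminus S$, we may assume that they are disjoint. By symmetry we may also assume that $|S|\ge r+1$.

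Choose $f,g\in V_A$ with $\operatorname{low}(f)=t^S$ and $\operatorname{low}(g)=t^T$. Since $S$ and $T$ are disjoint, the monomial $(t^S)^{p-1}t^T$ is nonzero. It is therefore the lowest monomial of $f^{p-1}g\in V_{p\cdot A}$. Its degree is
$$(p-2)|S|+(|S|+|T|)\ge p(r+1)>d,$$
which contradicts (1). $\blacksquare$
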